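\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sat}[1]{\langle #1\rangle}
\def\qed{\hfill$\square$}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Exact Local and Distributed Rendezvous of Underactuated Rigid Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Roza, Maggiore and Scardovi showed that thrust-propelled rigid bodies with a constant sensor digraph can be brought arbitrarily close to one another using only body-frame measurements. We show that, with the same sensors, a smooth static feedback makes the vehicles converge exactly to one another from every initial state, while their angular velocities tend to zero. The digraph may vary with time, and our connectivity condition is necessary and sufficient. Exponential stability is achievable if the vehicles keep spinning, but not if they must stop. For constant digraphs, exact rendezvous is also achieved with nonnegative thrust and arbitrarily small bounds on all inputs.
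\end{abstract}

\section{Introduction}

Take $n\ge2$ flying robots, each driven by three torques and by a thrust along one body axis. A robot measures, in its own frame, its angular velocity and the relative positions and velocities of the robots it can see. It knows neither its position nor its attitude, and it cannot communicate. A static feedback built from these measurements is called \emph{local and distributed}. The rendezvous control problem asks for such a feedback that gives all robots a common position and velocity.

Roza, Maggiore and Scardovi \cite[Theorem 1]{RMS} proved the following. If the sensor digraph is constant and has a globally reachable node, then for each $\varepsilon>0$ sufficiently high gains bring the robots within $\varepsilon$ of rendezvous. They point out two limitations: the stability is practical rather than asymptotic, and the digraph cannot change.

Our main result, Theorem~\ref{thm:main}, removes both. It gives a $C^\infty$ local and distributed feedback that makes rendezvous with zero angular velocities uniformly globally asymptotically stable. The digraph may switch with no dwell time and may be disconnected at every instant. It need only be connected in a uniform integral sense, and no weaker condition suffices. Theorem~\ref{thm:exp} concerns exponential convergence. Theorem~\ref{thm:sat} treats constant digraphs when the inputs are bounded and the thrust cannot be reversed, as on a quadrotor.

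The main idea is to use the angular velocity as the memory that a static feedback lacks. Two of its components store the velocity change that the robot has not yet been able to produce. The third is a spin rate, which rises while the robot sees errors and decays otherwise.

\subsection{Related work}

To our knowledge, the practical stability theorem of \cite{RMS} is the strongest earlier result for this vehicle model and these sensors; see also the monograph \cite{book}. Coordination of thrust-propelled vehicles is studied in \cite{AT,Lee,WRC} with feedbacks that are not local and distributed in the above sense. The global pose synchronization result of \cite{Lin26} uses hybrid feedback and fully actuated bodies.

Exact rendezvous is known for kinematic unicycles on constant digraphs. The feedback of \cite{LFM} is time-varying. That of \cite{uni} is time-invariant, and lets the forward speed vanish faster than the turning rate. We borrow this principle. The authors of \cite{uni} object to solutions that keep the vehicles oscillating forever, which is one reason we require the angular velocities to vanish.

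Several other ingredients have precedents. The position of a spinning vehicle can be controlled with a single thrust input \cite{ZMD}. Excitation that fades with the error is a known tool in nonholonomic stabilization \cite{LPPT}. Our modified velocity is an analogue of the off-axis point used to linearize wheeled robots \cite{LBY}. The spin law has the form of an adaptive gain with leakage \cite{IK}. The proof of Theorem~\ref{thm:sat} uses an energy function with a cross term, as in \cite{Kod}. Lemma~\ref{lem:lin} is a variant of standard consensus results \cite{Mor,RA}, proved here because we need it uniformly in a gain.

\subsection{Organization of the paper}

Sections~\ref{sec:pre}--\ref{sec:prob} give the notation, the model and the problem. The three theorems are stated and explained in Section~\ref{sec:sol}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and the other two in Section~\ref{sec:proof2}. Section~\ref{sec:concl} lists what remains open. The appendix contains the proofs of three lemmas.

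\section{Preliminaries and Notation}\label{sec:pre}

The Euclidean norm is $\|\cdot\|$, the natural basis of $\R^3$ is $\{e_1,e_2,e_3\}$, and $v^\times w=v\times w$. For $r\in\R$ let $r_+=\max\{r,0\}$ and $\sat r=\min\{r,1\}$. For $z=(z_1,\dots,z_n)\in(\R^3)^n$ let
\[
z_{ij}=z_j-z_i,\qquad |z|^2=\sum_{i,j}\|z_{ij}\|^2 .
\]
Thus $|\cdot|$ is a Euclidean norm modulo common translations. Solutions are understood in the sense of Carath\'eodory, and differential inequalities along them hold almost everywhere.

Let $\|\chi\|_\Gamma$ denote the distance from a state $\chi$ to a closed set $\Gamma$. For a time-invariant system, $\Gamma$ is \emph{globally asymptotically stable (GAS)} if $\|\chi(t)\|_\Gamma\to0$ for all solutions and, for each $\varepsilon>0$, solutions starting in some neighborhood of $\Gamma$ remain within $\varepsilon$ of $\Gamma$.

\begin{definition}
The set $\Gamma$ is \emph{uniformly globally asymptotically stable (UGAS)} if solutions exist for all future times and the following hold, with constants independent of the initial time $t_0\ge0$.
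\begin{itemize}
\item[(i)] For each $\varepsilon>0$ there is $r>0$ such that $\|\chi(t_0)\|_\Gamma\le r$ implies $\|\chi(t)\|_\Gamma\le\varepsilon$ for $t\ge t_0$.
\item[(ii)] For each $r>0$ there is $r'$ such that $\|\chi(t_0)\|_\Gamma\le r$ implies $\|\chi(t)\|_\Gamma\le r'$ for $t\ge t_0$.
\item[(iii)] For all $r,\varepsilon>0$ there is $t^\star$ such that $\|\chi(t_0)\|_\Gamma\le r$ implies $\|\chi(t)\|_\Gamma\le\varepsilon$ for $t\ge t_0+t^\star$.
\end{itemize}
\end{definition}

\section{Modeling}

We use the model of \cite{RMS}. Robot $i$ has mass $m_i$, inertia matrix $J_i=J_i^\top>0$, inertial position and velocity $x_i,v_i$, attitude $R_i\in\SO(3)$, and angular velocity $\omega_i$. An inertial vector $r$ has coordinates $r^i=R_i^{-1}r$ in the frame of robot $i$. The inputs are the thrust $u_i\in\R$ and the torque $\tau_i\in\R^3$. With $g$ the gravity vector and $q_i=-R_ie_3$ the thrust direction,
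\begin{equation}\label{eq:model}
\begin{aligned}
\dot x_i&=v_i, & m_i\dot v_i&=u_iq_i+m_ig,\\
\dot R_i&=R_i(\omega_i^i)^\times, & J_i\dot\omega_i^i&=\tau_i-\omega_i^i\times J_i\omega_i^i .
\end{aligned}
\end{equation}
The collective state is denoted by $\chi$.

\section{Rendezvous Control Problem}\label{sec:prob}

The \emph{sensor digraph} is given by measurable functions $a_{ij}:[0,\infty)\to\{0,1\}$, with $a_{ii}=0$. The edge $(i,j)$ is present at time $t$ if $a_{ij}(t)=1$, meaning that robot $i$ sees robot $j$. Let $\cN_i(t)=\{j:a_{ij}(t)=1\}$ and $y_i=(x_{ij},v_{ij})_{j\in\cN_i(t)}$. A node is \emph{globally reachable} if every other node has a path to it.

\begin{definition}
Let $T,\delta>0$. The sensor digraph is \emph{$(T,\delta)$-connected} if, for every $t\ge0$, the digraph with edge set
\[
\Big\{(i,j):\int_t^{t+T}a_{ij}(s)\,ds\ge\delta\Big\}
\]
has a globally reachable node, which may depend on $t$. It is \emph{uniformly connected} if this holds for some $T,\delta$.
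\end{definition}

A constant digraph is uniformly connected exactly when it has a globally reachable node.

\begin{definition}
A \emph{local and distributed feedback} for robot $i$ gives $(u_i,\tau_i)$, for each possible neighbor set, as a locally Lipschitz function of $(y_i^i,\omega_i^i)$. It is \emph{smooth} if these functions are $C^\infty$.
\end{definition}

For constant digraphs this is the definition in \cite{RMS}. Define the rendezvous manifold and its nonrotating part,
\[
\Gamma=\{\chi:|x|=|v|=0\},\qquad
\Gamma_0=\{\chi\in\Gamma:\omega_i=0\ \forall i\}.
\]
Up to equivalence of norms, $\|\chi\|_{\Gamma_0}=|x|+|v|+\sum_i\|\omega_i\|$.

\smallskip\noindent\emph{Exact Rendezvous Control Problem:} Find local and distributed feedbacks that make $\Gamma_0$ UGAS for \eqref{eq:model}.
\smallskip

The problem solved in \cite{RMS} asks, for each $\varepsilon>0$, for a feedback under which the $\varepsilon$-neighborhood of $\Gamma$ has a GAS subset. A solution of the exact problem does this for all $\varepsilon$ at once.

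\section{Solution of the Rendezvous Control Problem}\label{sec:sol}

Let $\nu=e_1+e_3$ and $\mu=e_2+e_3$, so that $\mu\cdot\nu=\mu\cdot e_3=1$. Split the body angular velocity as
\[
\omega_i^i=\sigma_i\nu+c_i,\qquad \sigma_i=\mu\cdot\omega_i^i,\qquad \mu\cdot c_i=0 .
\]
We call $\sigma_i$ the \emph{spin} of robot $i$. Given a reference acceleration $f_i$ and a scalar $r_i$, set $w_i=f_i^i-\sigma_i\,\nu\times c_i$ and
\begin{equation}\label{eq:inner}
\begin{aligned}
u_i&=-m_i\,\mu\cdot w_i,\\
\tau_i&=\omega_i^i\times J_i\omega_i^i+J_i\big(w_i-(\mu\cdot w_i)e_3+r_i\nu\big).
\end{aligned}
\end{equation}
For a constant $\gamma>0$ and functions $b,d:\R\to\R$, we choose
\begin{align}
f_i&=b(\sigma_i)\sum_{j\in\cN_i}\big(v_{ij}+\gamma\,b(\sigma_i)\,x_{ij}\big),\label{eq:f}\\
r_i&=E_i-d(\sigma_i),\qquad E_i:=\|y_i\|^2+\|c_i\|^2.\label{eq:r}
\end{align}
Both $f_i^i$ and $r_i$ are functions of $(y_i^i,\omega_i^i)$.

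\begin{theorem}\label{thm:main}
The exact rendezvous control problem is solvable if and only if the sensor digraph is uniformly connected. Given $n,T,\delta$, there are $\gamma>0$ and $C^\infty$ functions $b,d$, depending only on $n,T,\delta$, such that the smooth local and distributed feedback \eqref{eq:inner}--\eqref{eq:r} makes $\Gamma_0$ UGAS for every $(T,\delta)$-connected sensor digraph.
\end{theorem}

If a steady spin of any size is acceptable, a polynomial feedback suffices.

\begin{theorem}\label{thm:exp}
(a) Fix $n,T,\delta$ and $\sigma^\star>0$, and let $\gamma$ be as in Theorem~\ref{thm:main}. Use \eqref{eq:inner}, \eqref{eq:f} with $b$ a sufficiently small positive constant and $r_i=\sigma^\star-\sigma_i$. For every $(T,\delta)$-connected digraph, the error $e=|x|+|v|+\sum_i\|\omega_i^i-\sigma^\star\nu\|$ satisfies
\[
e(t)\le K\exp(-\lambda(t-t_0))\,e(t_0),\qquad t\ge t_0 .
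\]
Here $\lambda>0$ is independent of the initial state, and $K$ depends on it only through a bound on the initial angular velocities.

(b) For no sensor digraph does a local and distributed feedback make $\Gamma_0$ locally exponentially stable.
\end{theorem}

As in \cite{RMS}, the thrust \eqref{eq:inner} takes both signs and is unbounded. For constant digraphs this can be avoided. Choose a spanning tree directed towards a globally reachable node. Put $\phi(x)=\sat{\|x\|}^2x/\|x\|$, with $\phi(0)=0$. For a robot $i$ with parent $j$ in the tree, and $\epsilon>0$, let
\[
s_i=v_{ij}+\frac{\epsilon\,\phi(x_{ij})}{1+\|v_{ij}\|^2},\quad
\rho_i=\sat{\|s_i\|}^{1/2},\quad z_i=\frac{s_i^i}{\|s_i\|}.
\]
For the root let $s_i=0$. With $h(z)=2+(z\cdot e_1)/(2+z\cdot e_3)$, define
\begin{equation}\label{eq:sat}
\begin{aligned}
u_i&=\kappa\rho_i^3\big(-z_i\cdot e_3-\tfrac14\big)_+,\\
\tau_i&=\kappa\big(G_i-\phi(\omega_i^i)\big),\qquad G_i=\rho_i^2\,z_i\times\nabla h(z_i),
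\end{aligned}
\end{equation}
where $u_i=0$ and $G_i=0$ if $s_i=0$. These are locally Lipschitz functions of $(y_i^i,\omega_i^i)$.

\begin{theorem}\label{thm:sat}
Let the sensor digraph be constant, with a globally reachable node, and let $\kappa>0$. The feedback \eqref{eq:sat} satisfies $0\le u_i\le\kappa$ and $\|\tau_i\|\le3\kappa$. For all sufficiently small $\epsilon>0$ it makes both $\Gamma$ and $\Gamma_0$ GAS, and every solution satisfies
\[
\|x_{ij}\|+\|\omega_i\|=O(t^{-1}),\qquad \|v_{ij}\|=O(t^{-2}).
\]
\end{theorem}

\subsection*{Explanation of the proposed controller}

Under \eqref{eq:inner}, for any $f_i$ and $r_i$,
\[
\dot\sigma_i=r_i,\quad \dot c_i=w_i-(\mu\cdot w_i)e_3,\quad \dot v_i=(\mu\cdot w_i)R_ie_3+g .
\]
Since $\omega_i^i\times c_i=\sigma_i\nu\times c_i$, we have $\frac d{dt}(R_ic_i)=R_i(\sigma_i\nu\times c_i+\dot c_i)$. Adding $\dot v_i$ gives the exact identity
\begin{equation}\label{eq:key}
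\frac d{dt}(v_i+R_ic_i)=f_i+g .
\end{equation}
So $v_i+R_ic_i$ behaves like the velocity of a fully actuated point mass, and $R_ic_i$ is the part of it that has not yet been realized. No derivative of $f_i$ appears, so switching of the digraph causes no difficulty here.

The spin discharges $c_i$. Write $c_i=(\alpha_1,\alpha_2,-\alpha_2)$. Then
\[
\dot\alpha_1=\sigma_i\alpha_2+f_i^i\cdot e_1,\qquad
\dot\alpha_2=-\sigma_i(\alpha_1+\alpha_2)+f_i^i\cdot e_2 .
\]
The form $P(c_i)=2\alpha_1^2+\alpha_1\alpha_2+\frac32\alpha_2^2$ lies between $\frac12\|c_i\|^2$ and $\frac52\|c_i\|^2$, and direct differentiation gives
\begin{equation}\label{eq:P}
\tfrac d{dt}P(c_i)\le-\sigma_i\|c_i\|^2+8\|c_i\|\,\|f_i\| .
\end{equation}
Hence a robot imitates a double integrator when its gain is small compared with its spin.

To stop rotating, the robots must lower their gains together, although they cannot compare them. Law \eqref{eq:r} achieves this. A robot with low spin can disturb the others only while it sees errors, and those errors raise its spin. The leak $d$ will be so steep that robots with high spin slow down long before the spins of the others have decayed appreciably.

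Feedback \eqref{eq:sat} works differently. It turns each robot into a damped pendulum with potential $h$. Any potential on the sphere has at least two critical points. For $h$, both lie in the hemisphere where positive thrust reduces $\|s_i\|$, so neither has to be avoided.

\subsection*{Features of the proposed controller}

(i) The feedbacks of Theorems~\ref{thm:main} and~\ref{thm:exp} treat all neighbors alike, and need no knowledge of the digraph beyond $n,T,\delta$. Like the feedback of \cite{RMS}, they use $m_i$ and $J_i$. In Theorem~\ref{thm:sat} each robot must recognize its parent.

(ii) The function $d$ of Theorem~\ref{thm:main} is constructed recursively and is very flat at zero, so the spins decay very slowly. The feedbacks of Theorems~\ref{thm:exp} and~\ref{thm:sat} are explicit and come with rates.

(iii) Under \eqref{eq:inner} the larger set $\Gamma$ is attractive but not invariant, because a nonzero $c_i$ produces thrust. Under \eqref{eq:sat} the set $\Gamma$ is itself GAS.

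\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In the sufficiency proof, $C$ denotes positive constants that depend only on $n,T,\delta$ and may change from line to line.

\subsection{Lyapunov functions}

\begin{lemma}\label{lem:lin}
There are $\gamma\in(0,1]$ and $C$ with the following property. For each $(T,\delta)$-connected digraph and each $\beta\in(0,1]$, there is a quadratic form $V(t,\xi)$ in $\xi=(x,p)$, Lipschitz in $t$, such that $C^{-1}|\xi|^2\le V\le C|\xi|^2$, where $|\xi|^2=|x|^2+|p|^2$, and such that along
\[
\dot x_i=\beta(p_i+\zeta_i),\quad
\dot p_i=\beta\Big(\sum_ja_{ij}(p_{ij}+\gamma x_{ij})+\zeta_i'\Big)
\]
one has $\beta^{-1}\dot V\le-|\xi|^2+C(|\zeta|^2+|\zeta'|^2)$.
\end{lemma}

Fix this $\gamma$. For $\eta\in(0,\frac12]$, call smooth nondecreasing functions $b,d$ \emph{admissible} if $b=0$ on $(-\infty,0]$, $d$ is odd, and
\[
0<b(\sigma)\le\eta\sat\sigma,\qquad 0<d(\sigma)\le\eta\sigma^2\qquad(\sigma>0).
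\]
A \emph{band} is a pair $(\ell,\ell')$ with $0<\ell\le1$, $\ell<\ell'\le\infty$ and $b(\ell)\ge(1-\eta)b(\ell')$, where $b(\infty)=\sup b$. For a band we write $\beta=b(\ell')$, so that $\beta\le2\eta\ell\le\ell$. Define
\[
E=|x|^2+|v|^2+\sum_i\|c_i\|^2,\qquad Q_\ell=\sum_{i:\,\sigma_i<\ell}E_i .
\]
Then $\sum_iE_i\le E$, and $\Gamma_0=\{E=0,\ \sigma_i=0\ \forall i\}$. The next lemma says that, while all spins are at most $\ell'$, the total error is controlled by the errors seen by robots with spin below $\ell$.

\begin{lemma}\label{lem:diss}
There are $\eta\in(0,\frac12]$ and $C_*\ge1$, depending only on $n,T,\delta$, such that the following holds for all admissible $b,d$ and every band $(\ell,\ell')$.

(i) There are a constant $K\ge1$, depending only on $n,T,\delta,\ell,\beta$, and a locally Lipschitz function $U(t,\chi)$ such that, whenever all $\sigma_i\in[-1,\ell']$,
\[
K^{-1}E\le U\le KE,\qquad \dot U\le-2E+KQ_\ell .
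\]

(ii) If $\ell'\le1$ and $0<\varrho\le\beta$, there is a locally Lipschitz function $U(t,\chi)$ such that, whenever all $\sigma_i\in[-\varrho/2,\ell']$,
\begin{gather*}
C_*^{-1}E\le U\le C_*E/(\varrho\beta^2),\\
\dot U\le-E-\varrho U/C_*+C_*\big(Q_\ell+\varrho^2/\beta^2\big).
\end{gather*}
\end{lemma}

Both lemmas are proved in the appendix. It is essential that $C_*$ does not depend on the band. We will combine Lemma~\ref{lem:diss} with two consequences of $\dot\sigma_i=E_i-d(\sigma_i)$. For every $\ell>0$,
\begin{align}
\frac d{dt}\sum_i(\ell-\sigma_i)_+&\le-Q_\ell+n\,d(\ell),\label{eq:low}\\
\frac d{dt}\sum_i(\sigma_i-\ell)_+&\le E-\sum_{i:\,\sigma_i>\ell}d(\sigma_i).\label{eq:high}
\end{align}

\subsection{Choice of $b$ and $d$}

Let $\psi:\R\to[0,1]$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. To \emph{interpolate} between values at the ends of an interval will mean to use an affinely rescaled copy of $\psi$.

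Put $\Lambda=2nC_*+4$ and $\lambda_m=\frac12(2\Lambda)^{-m}$ for $m\ge0$. Let $b=\eta\lambda_0^2$ on $[\lambda_0,\infty)$, and $b=\eta\lambda_m^{m+2}$ on $[\lambda_m,\Lambda\lambda_m]$ for $m\ge1$. Interpolate on the remaining intervals $[\lambda_m/2,\lambda_m]$, and let $b=0$ on $(-\infty,0]$. On $[\lambda_m/2,\lambda_m]$ the $j$-th derivative of $b$ is $O(\lambda_m^{m+2-j})$. So $b$ is $C^\infty$, and it meets the admissibility conditions.

Choose levels $\ell_0=1$, $\ell_1=\frac34$, $\ell_2=\frac12>\ell_3>\cdots$ that tend to $0$, include $\lambda_m$ and $2\lambda_m$ for all $m\ge1$, and satisfy $b(\ell_{k+1})\ge(1-\eta/4)b(\ell_k)$. Then $(\ell_2,\infty)$ is a band, and so is $(\ell_{k+3},\ell_{k-1})$ for each $k\ge1$. Let $K_0$ and $K_k$ be their constants in Lemma~\ref{lem:diss}(i). Fix $\varepsilon_k>0$, $k\ge1$, with
\begin{equation}\label{eq:eps}
K_k\varepsilon_k<\min\{\ell_{k-1}-\ell_k,\ \ell_{k+1}-\ell_{k+2}\}.
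\end{equation}
None of these choices involves $d$.

We now choose the values $d_k=d(\ell_k)>0$. They determine the numbers
\begin{gather*}
\kappa_1=\min\{\varepsilon_1,d_1\},\quad M=K_0(\varepsilon_1+2n),\quad S_1=1+2M/\kappa_1,\\
H_k=d_{k+2}^{-1}+\varepsilon_{k+1}^{-1},\quad N_k=\lceil4n/\varepsilon_k\rceil,\\
S_{k+1}=N_k(S_k+H_k).
\end{gather*}
We require that $(d_k)$ decrease and that
\begin{align}
&d_k\le\min\{\eta\ell_{k+1}^2,(\ell_k-\ell_{k+1})^k\},&&k\ge0,\label{eq:d1}\\
&(n+1)C_*d(\ell)\le\min\Big\{d(2\ell),\frac{\ell\,b(\ell)\sqrt{d(\ell)}}{C_*}\Big\},&&\label{eq:d2}\\
&2nK_0d_2\le\kappa_1,\label{eq:d3}\\
&2n\,d_{k+3}(S_k+H_k)\le\varepsilon_k,&&k\ge1,\label{eq:d4}
\end{align}
where \eqref{eq:d2} is imposed for $\ell=\lambda_m$, $m\ge1$. The sum $S_k+H_k$ depends only on $d_j$ with $j\le k+2$. Thus, once $d_0,\dots,d_{k-1}$ are fixed, $d_k$ is subject to finitely many conditions, each met by all sufficiently small positive values. The sequence can therefore be chosen recursively.

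Interpolate on each $[\ell_{k+1},\ell_k]$, let $d=d_0$ on $[1,\infty)$, and extend $d$ to an odd function. By \eqref{eq:d1}, all derivatives of $d$ tend to zero at the origin, and $b,d$ are admissible.

\subsection{Stability analysis}

\emph{Step 1: Existence of solutions.} If $\sigma_i<0$, then $\dot\sigma_i\ge d(|\sigma_i|)>0$. So each set $\{\sigma_i\ge-r\}$, $r>0$, is positively invariant, and it is reached within time $|\sigma_i(t_0)|/d(r)$. The function
\[
\tilde E=|x|^2+|(v_i+R_ic_i)_i|^2+\sum_iP(c_i)
\]
is comparable to $E$. By \eqref{eq:key}, \eqref{eq:P} and $b\le1$, its derivative is at most $C(1+\max_i|\sigma_i(t_0)|)\tilde E$. Also,
\begin{equation}\label{eq:rise}
\sigma_i(t)\le\sigma_i(t')_++\int_{t'}^tE\qquad(t\ge t').
\end{equation}
Hence solutions exist for all future times. On time intervals of bounded length, $\|\chi\|_{\Gamma_0}$ is bounded in terms of its initial value. In the rest of the proof we may therefore assume that all $\sigma_i\ge-1$.

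\emph{Step 2: Uniform stability.} Fix $m\ge1$ and $\ell=\lambda_m$. Apply Lemma~\ref{lem:diss}(ii) to the band $(\ell,\Lambda\ell)$, with $\beta=b(\ell)$ and $\varrho=\beta\sqrt{d(\ell)}$. Set
\[
W=U+C_*\sum_i(\ell-\sigma_i)_++\sum_i(\sigma_i-2\ell)_+ .
\]
While all $\sigma_i\in[-\varrho/2,\Lambda\ell]$, inequalities \eqref{eq:low} and \eqref{eq:high} give
\[
\dot W\le-\frac{\varrho U}{C_*}+(n+1)C_*d(\ell)-\sum_{i:\,\sigma_i>2\ell}d(\sigma_i).
\]
The second term of $W$ is at most $2nC_*\ell$. So if $W>(2nC_*+1)\ell$, then $U>\ell$ or some $\sigma_i>2\ell$. In both cases $\dot W\le0$ by \eqref{eq:d2}. On the other hand, $W\le(2nC_*+1)\ell$ forces $\sigma_i\le(\Lambda-1)\ell$. It follows that the conditions
\[
W\le(2nC_*+1)\ell,\qquad \sigma_i\ge-\varrho/2\quad\forall i
\]
persist once they hold. They hold on a neighborhood of $\Gamma_0$ that does not depend on $t$, and they imply $E\le C_*\Lambda\ell$ and $|\sigma_i|\le\Lambda\ell$. Since $\lambda_m\to0$, property (i) of UGAS follows.

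\emph{Step 3: Uniform boundedness.} For $k\ge1$ let
\[
\cA_k=\{\chi:\ E\le\varepsilon_k,\ \sigma_i\le\ell_k\ \forall i\}.
\]
Take $U$ from Lemma~\ref{lem:diss}(i) for the band $(\ell_2,\infty)$, and set
\[
W_0=U+K_0\sum_i(\ell_2-\sigma_i)_++\sum_i(\sigma_i-\ell_1)_+ .
\]
By \eqref{eq:low} and \eqref{eq:high},
\[
\dot W_0\le-E+nK_0d_2-\sum_{i:\,\sigma_i>\ell_1}d(\sigma_i).
\]
Outside $\cA_1$ we therefore have $\dot W_0\le-\kappa_1/2$, by \eqref{eq:d3}. On $\cA_1$ we have $W_0\le M$. Thus $W_0(t)\le\max\{W_0(t_0),M\}$, which proves property (ii). Moreover $W_0\le M$ for all $t\ge t_1:=t_0+2W_0(t_0)/\kappa_1$.

\emph{Step 4: Descent through the levels.} We claim that, for each $k\ge1$, the solution visits $\cA_k$ during every closed subinterval of $[t_1,\infty)$ of length $S_k$.

For $k=1$ this follows from Step 3, since otherwise $W_0$ would become negative. Assume the claim for $k$, and let $I\subset[t_1,\infty)$ have length $S_{k+1}$. Integrating \eqref{eq:low} with $\ell=\ell_{k+3}$, and using $0\le(\ell-\sigma_i)_+\le2$, gives
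\[
\int_IQ_{\ell_{k+3}}\le2n+n\,d_{k+3}S_{k+1}.
\]
Cut $I$ into $N_k$ intervals of length $S_k+H_k$. By \eqref{eq:d4} and the choice of $N_k$, the integral over one of them is at most $\varepsilon_k$. By the induction hypothesis, that interval contains a subinterval $I'=[t',t'+H_k]$ with $\chi(t')\in\cA_k$.

Apply Lemma~\ref{lem:diss}(i) to the band $(\ell_{k+3},\ell_{k-1})$. For $t\in I'$, as long as all spins remain at most $\ell_{k-1}$,
\begin{equation}\label{eq:budget}
\int_{t'}^tE\le\tfrac12\big(K_kE(t')+K_k\varepsilon_k\big)\le K_k\varepsilon_k .
\end{equation}
By \eqref{eq:rise} and \eqref{eq:eps}, the spins then stay below $\ell_k+K_k\varepsilon_k<\ell_{k-1}$. Hence \eqref{eq:budget} holds on all of $I'$.

Suppose some $\sigma_i$ exceeded $\ell_{k+2}$ throughout $[t',t'+d_{k+2}^{-1}]$. Its final value would be at most $\ell_k+K_k\varepsilon_k-1<0$, a contradiction. So each spin is at most $\ell_{k+2}$ at some time in this interval. By \eqref{eq:rise}, \eqref{eq:budget} and \eqref{eq:eps}, it stays below $\ell_{k+1}$ for the rest of $I'$. The last part of $I'$ has length $\varepsilon_{k+1}^{-1}$, and $\int_{I'}E<1$, so it contains a time at which $E\le\varepsilon_{k+1}$. At that time $\chi\in\cA_{k+1}$, which proves the claim.

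Finally, $\ell_k\to0$ and $\varepsilon_k\to0$. By the claim and Step 1, the solution comes within any prescribed distance of $\Gamma_0$ in a time that is uniformly bounded over initial states with $\|\chi(t_0)\|_{\Gamma_0}\le r$. Together with Step 2, this gives property (iii). Thus $\Gamma_0$ is UGAS.

\subsection{Necessity}

Suppose a local and distributed feedback makes $\Gamma_0$ UGAS. Then $\Gamma_0$ is positively invariant. Consider a solution in $\Gamma_0$ whose thrust directions, which are constant, are pairwise nonparallel. For almost all $t$ the torques vanish and the vectors $u_iq_i/m_i$ coincide, so the thrusts vanish too. There are finitely many neighbor sets. Hence, when $\|\chi\|_{\Gamma_0}$ is bounded, there is $L$ such that for almost all $t$
\begin{equation}\label{eq:lip}
|u_i|+\|\tau_i\|\le L(\|y_i\|+\|\omega_i\|).
\end{equation}

Consider initial states in which each robot is at $0$ or $e_1$ and all velocities and angular velocities are zero. By property (iii), there is $T$ such that all these solutions satisfy $|x(t_0+T)|\le\frac12$. By property (ii), they satisfy a common bound.

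Suppose the digraph is not $(T,\delta)$-connected. A digraph with no globally reachable node has two disjoint nonempty node sets that no edge leaves. So there are $t_0$ and disjoint nonempty sets $\cV_1,\cV_2$ such that $\int_{t_0}^{t_0+T}a_{ij}<\delta$ whenever $i\in\cV_k$ and $j\notin\cV_k$. Start the robots of $\cV_2$ at $e_1$ and the others at $0$. In a freely falling frame let
\[
D_k=\sum_{i\in\cV_k}\big(\|x_i-x_i(t_0)\|+\|v_i\|+\|\omega_i\|\big).
\]
By \eqref{eq:lip}, $\dot D_k\le L'D_k+L'\sum_{i\in\cV_k,\,j\notin\cV_k}a_{ij}$, with $L'$ independent of $\delta$ and $t_0$. Therefore $D_k(t_0+T)\le n^2L'\delta\exp(L'T)$. For small $\delta$ this contradicts $|x(t_0+T)|\le\frac12$. So the digraph is $(T,\delta)$-connected for some $\delta>0$. \qed

\section{Proofs of Theorems~\ref{thm:exp} and~\ref{thm:sat}}\label{sec:proof2}

\subsection{Proof of Theorem~\ref{thm:exp}}

(a) Let $\ell=\sat{\sigma^\star}/2$ and $b\equiv\beta\le2\eta\ell$, with $\eta$ from Lemma~\ref{lem:diss}. Each $\sigma_i-\sigma^\star$ decays like $\exp(-t)$. So all spins exceed $\ell$ after a time determined by a bound on the initial spins. Until then $E$ grows at most exponentially, as in Step 1. From then on, the proof of Lemma~\ref{lem:diss}(i) applies with all $\theta_i=1$ and $Q_\ell=0$, since it uses neither $r_i$ nor any property of $b$ other than $\beta\le2\eta\ell$. It gives $\dot U\le-2E\le-2U/K$, and the estimate follows.

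(b) The obstruction is the usual one of an uncontrollable linearization. Suppose that $\|\chi(t)\|_{\Gamma_0}\le K\exp(-\lambda t)\|\chi(0)\|_{\Gamma_0}$ for initial states near $\Gamma_0$. Then $\Gamma_0$ is positively invariant, so \eqref{eq:lip} holds. Start with $R_i=I$ and $v_i=\omega_i=0$, with robot $2$ at $\varepsilon e_1$ and the others at $0$. On any fixed interval $[0,t']$, the quantities $u_i$, $\omega_i$ and $R_i-I$ are $O(\varepsilon)$. Thus $e_1\cdot\dot v_{12}=O(\varepsilon^2)$, and $e_1\cdot x_{12}(t')=\varepsilon+O(\varepsilon^2)$. Taking $t'$ large and then $\varepsilon$ small gives a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:sat}}

The input bounds follow from $\rho_i\le1$, $\|\phi\|\le1$, and $\|\nabla h\|\le\sqrt2$ on the unit sphere. They rule out finite escape times.

Fix a robot $i$ with parent $j$. Write $x=x_{ij}$, $v=v_{ij}$, $\omega=\omega_i^i$, $\alpha=u_i/m_i$ and $\alpha_j=u_j/m_j$, and drop the index $i$ elsewhere. For the root take $x=v=0$ and $\alpha_j=0$. From now on the constants $c,C>0$ depend only on $\kappa$, the masses and the inertia matrices.

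\begin{lemma}\label{lem:pend}
For all sufficiently small $\epsilon$, there is a locally Lipschitz function $W$ of $(s^i,\omega)$ such that
\begin{gather*}
\|s\|+c\|\omega\|^2\le W\le C(\|s\|+\|\omega\|^2),\\
\dot W\le-c\sat W^{3/2}+C\epsilon\sat{\|x\|}\sat{\|v\|}+C\alpha_j .
\end{gather*}
\end{lemma}

The lemma is proved in the appendix. By the definition of $s$,
\[
\|v\|\le W+\epsilon\sat{\|x\|}^2,\qquad
\frac d{dt}\|x\|\le W-\frac{\epsilon\sat{\|x\|}^2}{1+\|v\|^2}.
\]
For small $\epsilon$ and every $r\in(0,1]$ we obtain two facts.
\begin{itemize}
\item[(A)] If $\sat{\|x\|}\le r$, $\alpha_j\le\epsilon^2r^3$ and $W\ge\epsilon r^2/16$, then $\dot W\le-\frac c2\sat W^{3/2}$.
\item[(B)] If $W\le\epsilon r^2/16$ and $\|x\|\ge r/2$, then $\frac d{dt}\|x\|\le-\epsilon r^2/16$.
\end{itemize}
Indeed, in (A) we have $r\le4(\sat W/\epsilon)^{1/2}$, so the positive terms in Lemma~\ref{lem:pend} add up to at most $C\sqrt\epsilon\sat W^{3/2}$. In (B) we have $\|v\|\le1$.

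By (A) and (B), the set $\{\|x\|\le r,\ W\le\epsilon r^2/16\}$ cannot be left while $\alpha_j\le\epsilon^2r^3$. Also $\alpha\le CW^{3/2}$. For the root, $\alpha=0$ and $\dot W\le-c\sat W^{3/2}$. Induction along the tree now shows that $\Gamma_0$ is stable.

For convergence, note that the root has $W=O(t^{-2})$, and assume inductively that $\alpha_j=O(t^{-3})$. Let $r_k=2^{-k}$. We construct times $t_k$ after which
\[
\sat{\|x\|}\le r_k,\qquad W\le\epsilon r_k^2/16,\qquad \alpha_j\le\epsilon^2r_k^3 .
\]
The time $t_0$ exists by (A) with $r=1$. Given $t_k$, fact (B) brings $\|x\|$ permanently down to $r_{k+1}$ within a further time $O(2^k)$. The bound $\alpha_j\le\epsilon^2r_{k+1}^3$ holds after a time $O(2^k)$. Then (A) brings $W$ permanently down to $\epsilon r_{k+1}^2/16$ within a further time $O(2^k)$. Here the implied constants depend on the solution and on $\epsilon$, but not on $k$. Thus $t_k=O(2^k)$, so that $\|x\|=O(t^{-1})$, $W=O(t^{-2})$ and $\alpha=O(t^{-3})$. This completes the induction. It proves the stated rates, and that $\Gamma_0$ is GAS.

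Since $\Gamma_0\subset\Gamma$, the set $\Gamma$ is globally attractive. It is positively invariant, because all thrusts vanish on it. Given $\varepsilon>0$, let $O$ be an open neighborhood of $\Gamma_0$ from which solutions stay within $\varepsilon$ of $\Gamma_0$. The solution from any point of $\Gamma$ stays in $\Gamma$ and enters $O$ in finite time. By continuous dependence on initial conditions, that point has a neighborhood from which solutions stay within $\varepsilon$ of $\Gamma$. Hence $\Gamma$ is stable. \qed

\section{Conclusions}\label{sec:concl}

On-board relative measurements and a gyroscope suffice for exact global rendezvous of underactuated rigid bodies, under the weakest connectivity condition compatible with uniform asymptotic stability. Two questions remain. We have obtained nonnegative bounded thrust only for constant digraphs, and we do not know whether it is compatible with the time-varying digraphs of Theorem~\ref{thm:main}. Also, when the neighbors depend on the state, our results apply to any solution along which the digraph is $(T,\delta)$-connected, but the feedbacks do nothing to preserve that property. As in \cite{RMS}, only relative motion is controlled, and the group does not hover.

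\appendix

\subsection{Proof of Lemma~\ref{lem:lin}}

We first reduce to $\beta=1$. An interval of length $T/\beta$ contains at least $1/(2\beta)$ nonoverlapping intervals of length $T$. At least a fraction $2^{-n^2}$ of them yield the same digraph in the definition of $(T,\delta)$-connectedness. So in the time variable $\beta t$ the sensor digraph is $(T,\delta')$-connected, with $\delta'=2^{-n^2-1}\delta$. We work in this variable.

Let $\Phi$ be the transition matrix of $\dot z_i=\sum_ja_{ij}z_{ij}$. It is a stochastic matrix. Adding $nI$ to the system matrix produces a matrix that dominates $(a_{ij})$ entrywise. The Peano--Baker series therefore gives, entrywise,
\[
\Phi(t+T,t)\ge\exp(-nT)\Big(I+\int_t^{t+T}(a_{ij})\Big).
\]
So the diagonal entries, and the entries belonging to edges of the digraph for that interval, are at least $\theta=\exp(-nT)\sat{\delta'}$.

Among $n^2$ consecutive intervals of length $T$, some node $k$ is globally reachable in at least $n$. The set $\{i:\Phi(t+mT,t)_{ik}\ge\theta^m\}$ contains $k$ and does not shrink as $m$ grows. In each interval in which $k$ is globally reachable, it gains a node unless it already contains all nodes. Thus column $k$ of $\Phi(t+n^2T,t)$ has all entries at least $\theta^{n^2}$, and this matrix contracts $\max_{i,j}\|z_{ij}\|$ by the factor $1-\theta^{n^2}$.

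It follows that $V_1(t,z)=\int_t^\infty|\Phi(s,t)z|^2ds$ is at most $C|z|^2$. It is at least $C^{-1}|z|^2$ because the system matrix is bounded, and its derivative along the system is $-|z|^2$.

Now put $z=p+\gamma x$ and $w=\gamma x$. When $\zeta=\zeta'=0$,
\[
\dot z_i=\sum_ja_{ij}z_{ij}+\gamma(z_i-w_i),\qquad \dot w_i=\gamma(z_i-w_i).
\]
The derivative of $V_1(t,z)+|w|^2$ is at most
\[
-|z|^2+C\gamma|z|(|z|+|w|)-2\gamma|w|^2\le-\tfrac12|z|^2-\gamma|w|^2
\]
for small $\gamma$. Fix such a $\gamma$. The inputs add at most $C|\xi|(|\zeta|+|\zeta'|)$. By Young's inequality, a constant multiple of $V_1+|w|^2$ has the required properties. \qed

\subsection{Proof of Lemma~\ref{lem:diss}}

The constants $C$ below do not depend on $\eta$, $b$, $d$ or the band. Assume all $\sigma_i\le\ell'$. Introduce
\[
p_i=\frac{v_i+R_ic_i}\beta,\qquad \hat c_i=\frac{c_i}\beta,\qquad \theta_i=\frac{b(\sigma_i)}\beta\in[0,1],
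\]
and let $\xi=(x,p)$, $\|\hat c\|^2=\sum_i\|\hat c_i\|^2$ and $F=|\xi|^2+\|\hat c\|^2$. Then
\[
C^{-1}E\le F\le C\beta^{-2}E,\qquad \|f_i\|\le C\beta\,b(\sigma_i)\sqrt F .
\]
By \eqref{eq:key}, $\xi$ satisfies the system of Lemma~\ref{lem:lin} with $\zeta_i=-R_i\hat c_i$ and
\begin{align*}
\zeta_i'=\frac g{\beta^2}+\sum_ja_{ij}\big[&(\theta_i-1)p_{ij}+\gamma(\theta_i^2-1)x_{ij}\\
&+\theta_i(R_i\hat c_i-R_j\hat c_j)\big].
\end{align*}
The gravity term does not contribute to $|\zeta'|$, and $\theta_i\ge1-\eta$ when $\sigma_i\ge\ell$. For small $\eta$, Lemma~\ref{lem:lin} and \eqref{eq:P} therefore give
\begin{align}
\beta^{-1}\dot V\le{}&-\tfrac34|\xi|^2+C\|\hat c\|^2\notag\\
&+C\sum_{i:\,\sigma_i<\ell}\sum_ja_{ij}\big(\|x_{ij}\|^2+\|p_{ij}\|^2\big),\label{eq:V}\\
\tfrac d{dt}P(\hat c_i)\le{}&-\sigma_i\|\hat c_i\|^2+C\,b(\sigma_i)F.\label{eq:Phat}
\end{align}

\emph{Part (i).} The last term of \eqref{eq:V} is at most $C\beta^{-2}Q_\ell+C\|\hat c\|^2$. We have $b(\sigma_i)\le2\eta\ell$. Also $-\sigma_i/\ell\le-1$ if $\sigma_i\ge\ell$, and $-\sigma_i/\ell\le-1+2/\ell$ if $\sigma_i\ge-1$. So \eqref{eq:Phat} gives
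\[
\frac1\ell\frac d{dt}\sum_iP(\hat c_i)\le-\|\hat c\|^2+C\eta F+\frac2{\ell\beta^2}Q_\ell .
\]
Let $U_0=\beta^{-1}V+C_1\ell^{-1}\sum_iP(\hat c_i)$. Choosing first $C_1$ large and then $\eta$ small, we get $\dot U_0\le-F/2+C\ell^{-1}\beta^{-2}Q_\ell$. A constant multiple of $U_0$ is the required $U$.

\emph{Part (ii).} We must remove the factors $\beta^{-1}$ and $\ell^{-1}$ from the coefficient of $Q_\ell$. We treat the terms $p_{ij}$ first. For $x,p\in\R^3$ and $N\ge1$, let $D=(\|p\|^2+N^2\|x\|^2)^{1/2}$ and
\[
\Theta(x,p)=\frac{(x\cdot p)\|p\|}D,\qquad \Psi(x,p)=\frac{\|p\|^5}{D^3},
\]
both extended by zero at the origin. The function $\Theta$ is $C^1$, and
\begin{gather*}
|\Theta|\le\frac{\|p\|^2}N,\quad \|\partial_x\Theta\|\le2\|p\|,\quad \|\partial_p\Theta\|\le\frac{3\|p\|}N,\\
\partial_x\Theta\cdot p=\frac{\|p\|^3}D-\frac{N^2(x\cdot p)^2\|p\|}{D^3}\ge\Psi .
\end{gather*}
Considering the cases $\|p\|\le N\|x\|$ and $\|p\|>N\|x\|$ shows that
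\begin{equation}\label{eq:interp}
\|p\|^2\le N^2\|x\|^2+3\Psi .
\end{equation}
Write $\Theta_{ij},\Psi_{ij}$ for the values at $(x_{ij},p_{ij})$. Since $\|\beta^{-1}\dot x_{ij}-p_{ij}\|\le C\|\hat c\|$ and $\|\beta^{-1}\dot p_{ij}\|\le C\sqrt F$,
\[
\beta^{-1}\dot\Theta_{ij}\ge\Psi_{ij}-C|\xi|\,\|\hat c\|-CF/N .
\]
Insert \eqref{eq:interp} into \eqref{eq:V}. The terms $\Psi_{ij}\ge0$ are cancelled in the derivative of $\tilde V=V-C_2\sum_{i,j}\Theta_{ij}$, for a suitable $C_2$ independent of $N$. Now fix $N$ large, depending only on $n,T,\delta$. Using Young's inequality, we get $C^{-1}|\xi|^2\le\tilde V\le C|\xi|^2$ and
\begin{equation}\label{eq:Vt}
\beta^{-1}\dot{\tilde V}\le-\tfrac12|\xi|^2+C\|\hat c\|^2+CQ_\ell .
\end{equation}

Next let $Z_i=P(\hat c_i)/(\sigma_i+\varrho)$. Admissibility gives $b(\sigma_i)\le\eta(\sigma_i+\varrho)$ and $d(\sigma_i)\le\eta(\sigma_i+\varrho)^2$. Moreover $E_i\ge\beta^2\|\hat c_i\|^2$. From \eqref{eq:Phat} and \eqref{eq:r},
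\[
\dot Z_i\le-\frac{\sigma_i}{\sigma_i+\varrho}\|\hat c_i\|^2-\frac{\beta^2\|\hat c_i\|^4}{2(\sigma_i+\varrho)^2}+C\eta F .
\]
If $\sigma_i\ge\varrho$, the first term is at most $-\frac12\|\hat c_i\|^2$. If $-\varrho/2\le\sigma_i<\varrho$, the first two terms add up to at most
\[
\|\hat c_i\|^2-\frac{\beta^2}{8\varrho^2}\|\hat c_i\|^4\le-\frac12\|\hat c_i\|^2+\frac{9\varrho^2}{2\beta^2}.
\]
Let $U_0=\beta^{-1}\tilde V+C_3\sum_iZ_i$. Choosing first $C_3$ large and then $\eta$ small, and using \eqref{eq:Vt}, we get
\[
\dot U_0\le-F/4+C(Q_\ell+\varrho^2/\beta^2).
\]
Since $\varrho/2\le\sigma_i+\varrho\le2$ and $\varrho\le\beta\le1$, we also have $C^{-1}F\le U_0\le CF/\varrho$. A constant multiple of $U_0$ is the required $U$. \qed

\subsection{Proof of Lemma~\ref{lem:pend}}

We have $\dot s=-\alpha q+\Delta$, where
\[
\Delta=\alpha_jq_j+\epsilon\frac d{dt}\frac{\phi(x)}{1+\|v\|^2}.
\]
The local Lipschitz constant of $\phi$ at $x$ is at most $2\sat{\|x\|}$, and $\|\dot v\|\le\alpha+\alpha_j$. So, for $\epsilon\le1$,
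\begin{equation}\label{eq:Delta}
\|\Delta\|\le2\alpha_j+\epsilon\alpha+2\epsilon\sat{\|x\|}\sat{\|v\|}.
\end{equation}
When $\alpha>0$ we have $q\cdot s/\|s\|=-z\cdot e_3>\frac14$. Therefore
\begin{equation}\label{eq:s}
\tfrac d{dt}\|s\|\le-\alpha/4+\|\Delta\| .
\end{equation}

Let $\varpi=\sat{\|\omega\|}$ and $D=\omega\cdot\phi(\omega)\ge\varpi^3$, and define
\[
\cE=\frac{\omega^\top J\omega}{2\kappa}+\rho^2h(z).
\]
Since $1\le h\le3$ on the unit sphere, $\cE$ is comparable to $\|\omega\|^2+\rho^2$. Both $\rho^2h(z)$ and $G$ are globally Lipschitz functions of $s^i$, and $\frac d{dt}s^i=-\omega\times s^i+R^{-1}\dot s$. The rotation contributes $-\omega\cdot G$ to the derivative of $\rho^2h(z)$, which cancels the work of the torque $\kappa G$. Thus
\begin{equation}\label{eq:energy}
|\dot\cE+D|\le C\|\dot s\|,\qquad \|\dot G\|\le C(\rho^2\|\omega\|+\|\dot s\|).
\end{equation}

Define the cross term $Y=\vartheta(\cE)\,G\cdot J\omega$, where $\vartheta(\cE)=1/(\sqrt\cE+\cE)$, with $Y=0$ when $\cE=0$. We have
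\begin{gather*}
|Y|\le C\cE,\qquad |\vartheta'|\le\vartheta/\cE,\\
\vartheta\|\omega\|\le C,\qquad \vartheta\rho^2\|\omega\|^2\le C\rho\varpi^2 .
\end{gather*}
The last bound follows from $\vartheta\le C/\rho$ if $\|\omega\|\le1$, and from $\vartheta\le C/\|\omega\|^2$ otherwise. These bounds show that $Y$ is locally Lipschitz. Together with \eqref{eq:energy} and $\|J\dot\omega-\kappa G\|\le C\|\omega\|^2$, they give
\begin{equation}\label{eq:Y}
\dot Y\ge\kappa\vartheta\|G\|^2-C\big(\rho\varpi^2+D+\|\dot s\|\big).
\end{equation}

We claim that
\begin{equation}\label{eq:coercive}
\rho^3\le C\big(\vartheta\|G\|^2+\alpha+D\big).
\end{equation}
If $\|\omega\|\ge\rho$, then $D\ge\rho^3$. Otherwise $\vartheta\ge c/\rho$, and
\[
\vartheta\|G\|^2+\alpha\ge c\rho^3\Big(\|z\times\nabla h(z)\|^2+\big(-z\cdot e_3-\tfrac14\big)_+\Big).
\]
It remains to check that the bracket has no zero on the unit sphere. In components $z=(z_1,z_2,z_3)$, the gradient $\nabla h(z)$ is a positive multiple of $(2+z_3,0,-z_1)$. It is parallel to $z$ only if $z_2=0$ and $-z_1^2=z_3(2+z_3)$, that is, only if $z_3=-\frac12$. There the second term equals $\frac14$. This proves \eqref{eq:coercive}.

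By \eqref{eq:Y}, \eqref{eq:coercive} and Young's inequality applied to $\rho\varpi^2$,
\[
\dot Y\ge c\rho^3-C(D+\alpha+\|\Delta\|).
\]
Set $W=\cE-\iota Y+A\|s\|$. Choose $\iota>0$ so small that $\iota|Y|\le\cE/2$ and $\iota C\le\frac12$ in the last inequality. Then choose $A\ge1$ so large that, by \eqref{eq:s}, the terms proportional to $\alpha$ in $\dot W$ have a nonpositive sum. The stated bounds on $W$ hold, and
\[
\dot W\le-c(\rho^3+\varpi^3)+C\|\Delta\|\le-c\sat W^{3/2}+C\|\Delta\| .
\]
Insert \eqref{eq:Delta}. Since $\alpha\le C\rho^3\le C\sat W^{3/2}$, the term $\epsilon\alpha$ is absorbed when $\epsilon$ is small. \qed

\begin{thebibliography}{99}
\bibitem{RMS} A. Roza, M. Maggiore, and L. Scardovi, ``Local and distributed rendezvous of underactuated rigid bodies,'' \emph{IEEE Trans. Autom. Control}, vol.~62, 2017. arXiv:1509.07022.
\bibitem{book} A. Roza, M. Maggiore, and L. Scardovi, \emph{Distributed Coordination Theory for Robot Teams}, Lecture Notes in Control and Information Sciences, vol.~490. Springer, 2022.
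\bibitem{AT} A. Abdessameud and A. Tayebi, ``Formation control of VTOL unmanned aerial vehicles with communication delays,'' \emph{Automatica}, vol.~47, 2011.
\bibitem{Lee} D. Lee, ``Distributed backstepping control of multiple thrust-propelled vehicles on a balanced graph,'' \emph{Automatica}, vol.~48, 2012.
\bibitem{WRC} H. Wang, W. Ren, and C. C. Cheah, ``A differential-cascaded paradigm for control of nonlinear systems,'' arXiv:2012.14251, 2020.
\bibitem{Lin26} F. Lin, M. Wang, H. Su, Z. Zeng, and A. Tayebi, ``Distributed global pose synchronization for heterogeneous multiple rigid body systems on SE(3),'' arXiv:2611.12851, 2026.
\bibitem{LFM} Z. Lin, B. Francis, and M. Maggiore, ``Necessary and sufficient graphical conditions for formation control of unicycles,'' \emph{IEEE Trans. Autom. Control}, vol.~50, 2005.
\bibitem{uni} A. Roza, M. Maggiore, and L. Scardovi, ``A smooth distributed feedback for global rendezvous of unicycles,'' arXiv:1605.07982, 2016.
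\bibitem{ZMD} W. Zhang, M. W. Mueller, and R. D'Andrea, ``Design, modeling and control of a flying vehicle with a single moving part that can be positioned anywhere in space,'' \emph{Mechatronics}, vol.~61, pp.~117--130, 2019.
\bibitem{LPPT} A. Lor\'ia, E. Panteley, D. Popovi\'c, and A. R. Teel, ``Persistency of excitation for uniform convergence in nonlinear control systems,'' arXiv:math/0301335, 2003.
\bibitem{LBY} J. R. T. Lawton, R. W. Beard, and B. J. Young, ``A decentralized approach to formation maneuvers,'' \emph{IEEE Trans. Robot. Autom.}, vol.~19, 2003.
\bibitem{IK} P. A. Ioannou and P. V. Kokotovi\'c, ``Instability analysis and improvement of robustness of adaptive control,'' \emph{Automatica}, vol.~20, 1984.
\bibitem{Kod} D. E. Koditschek, ``The application of total energy as a Lyapunov function for mechanical control systems,'' \emph{Contemp. Math.}, vol.~97, 1989.
\bibitem{Mor} L. Moreau, ``Stability of continuous-time distributed consensus algorithms,'' in \emph{Proc. IEEE Conf. Decision and Control}, 2004.
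\bibitem{RA} W. Ren and E. Atkins, ``Distributed multi-vehicle coordinated control via local information exchange,'' \emph{Int. J. Robust Nonlinear Control}, vol.~17, 2007.
\end{thebibliography}
\end{document}
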